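\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Cut}{\operatorname{Cut}}

\title[A fourth order Steklov eigenvalue]{Counterexamples and a sharp inequality for a fourth order Steklov eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

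\begin{document}

\begin{abstract}
Let $(M^n,g)$ be a compact manifold with $\Ric\ge0$ whose boundary has principal curvatures at least $c>0$. Q.~Wang and C.~Xia conjectured that the first nonzero eigenvalue of the fourth order Steklov problem of Kuttler and Sigillito satisfies $\xi_1\ge\frac{n+2}{n-1}\,c\,\lambda_1(\partial M)$. We disprove this in every dimension $n\ge2$, using smooth convex domains in $\R^n$, and we show that the best constant lies between $\frac{n}{n-1}$ and $\frac{n+1/n}{n-1}$. When the sectional curvature is nonnegative, we prove the sharp substitute
\[
 \xi_1\ge (n+2)\,c\,\sigma_1^2\ge (n+2)\,c^3,
\]
where $\sigma_1$ is the first nonzero Steklov eigenvalue. The first inequality is an equality only for the Euclidean ball of radius $1/c$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question about manifolds with boundary is how the convexity of the boundary bounds the spectrum from below. Let $(M^n,g)$, $n\ge2$, be a smooth compact connected Riemannian manifold with nonempty boundary $\Sigma$ and outward unit normal $\nu$. Write $\II(X,Y)=\langle\nabla_X\nu,Y\rangle$, and assume that
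\begin{equation}\label{eq:hyp}
 \Ric\ge0\quad\text{in }M,\qquad \II\ge c\,g\quad\text{on }\Sigma,
\end{equation}
for a constant $c>0$. The model space is the Euclidean ball of radius $1/c$.

For second order problems much is known. Let $\lambda_1$ be the first nonzero eigenvalue of the Laplacian of $\Sigma$, and let $\sigma_1$ be the first nonzero Steklov eigenvalue of $M$. Xia \cite{Xia} proved that \eqref{eq:hyp} implies the sharp bound $\lambda_1\ge(n-1)c^2$. Escobar \cite{Escobar97,Escobar99} proved $\sigma_1>c/2$ and conjectured $\sigma_1\ge c$. Xia and Xiong \cite{XiaXiong} obtained $\sigma_1\ge c$ when the sectional curvature is nonnegative. Under \eqref{eq:hyp} alone, Escobar's conjecture fails for $n\ge3$, as shown by Sun, Wang and Wang \cite{SWW}; see also Girouard and H\'eli\`ere \cite{GH} for $n=3$. Those counterexamples are curved perturbations of the ball.

This paper concerns the fourth order problem
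\begin{equation}\label{eq:KS}
 \Delta^2u=0\quad\text{in }M,\qquad
 \partial_\nu u=0,\quad \partial_\nu\Delta u+\xi u=0\quad\text{on }\Sigma,
\end{equation}
introduced by Kuttler and Sigillito \cite{KS}. Its spectrum is discrete, and its first nonzero eigenvalue is
\begin{equation}\label{eq:Rayleigh}
 \xi_1=\min\left\{\frac{\int_M(\Delta u)^2}{\int_\Sigma u^2}\;:\;
 u\in C^\infty(M),\ \partial_\nu u=0,\ \int_\Sigma u=0,\ u|_\Sigma\not\equiv0\right\}.
\end{equation}
On the unit ball, $\xi_1=n+2$, $\lambda_1=n-1$ and $\sigma_1=1$.

If $\partial_\nu u=0$, Reilly's formula \cite{Reilly} can be written as
\begin{equation}\label{eq:Reilly}
 \frac{n-1}{n}\int_M(\Delta u)^2
 =\int_\Sigma\II(\nabla u,\nabla u)
 +\int_M\left(\Big|\nabla^2u-\frac{\Delta u}{n}g\Big|^2+\Ric(\nabla u,\nabla u)\right).
\end{equation}
Discarding the last integral gives the following estimate from \cite{XiaWang}.

\begin{theoremletter}[Wang--Xia]\label{thm:WX}
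If \eqref{eq:hyp} holds, then $\displaystyle \xi_1\ge\frac{n}{n-1}\,c\,\lambda_1$.
\end{theoremletter}

The discarded integral is positive for a first eigenfunction of the ball. Wang and Xia proposed that the ball should determine the best constant; see \cite{XiaWang} and the formulation in \cite{Xiong}.

\begin{conjecture}[Wang--Xia]
If \eqref{eq:hyp} holds, then
\begin{equation}\label{eq:conj}
 \xi_1\ge\frac{n+2}{n-1}\,c\,\lambda_1,
\end{equation}
with equality only for the Euclidean ball of radius $1/c$.
\end{conjecture}

Xiong \cite{Xiong} verified the conjecture for rotationally symmetric warped product balls of dimension $n=2$ or $n\ge4$. Our first result shows that it fails in general, even for flat metrics. Let $C_n$ be the infimum of $\xi_1/(c\lambda_1)$ over all $(M^n,g)$ and $c$ satisfying \eqref{eq:hyp}.

\begin{theorem}\label{thm:main}
The Wang--Xia conjecture is false in every dimension $n\ge2$. More precisely, there is a smooth bounded convex domain in $\R^n$, with all principal curvatures at least $1$, for which
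\[
 \xi_1<\frac{n+1/n}{n-1}\,\lambda_1 .
\]
Consequently
\[
 \frac{n}{n-1}\le C_n<\frac{n}{n-1}\left(1+\frac1{n^2}\right).
\]
In dimension two, $2\le C_2\le 336/(17\pi^2)<2.003$.
\end{theorem}

Thus the numerator $n+2$ in \eqref{eq:conj} cannot be replaced by $n+\delta$ for any $\delta>0$ independent of the dimension. Our second result restores the ball as the extremal space. One replaces $\lambda_1/(n-1)$ by $\sigma_1^2$, which has the same scaling and the same value on balls.

\begin{theorem}\label{thm:sharp}
Suppose that $(M^n,g)$ has nonnegative sectional curvature and that $\II\ge c\,g$ with $c>0$. Then
\begin{equation}\label{eq:sharp}
 \xi_1\ge(n+2)\,c\,\sigma_1^2 .
\end{equation}
In particular, $\xi_1\ge(n+2)c^3$. In each of these two inequalities, equality holds exactly when $M$ is isometric to the Euclidean ball of radius $1/c$.
\end{theorem}

\begin{remark}
By Xia's estimate, $\xi_1\ge(n+2)c^3$ would have been a consequence of \eqref{eq:conj}. Theorem \ref{thm:sharp} shows that this consequence is true for Euclidean domains and for all surfaces satisfying \eqref{eq:hyp}. We do not decide whether it holds under \eqref{eq:hyp} alone when $n\ge3$, and we do not find the exact value of $C_n$.
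\end{remark}

Here is an outline of the proofs, with $c=1$. The domains in Theorem \ref{thm:main} are designed to make the last integral in \eqref{eq:Reilly} negligible. They are thin spindles, obtained by rotating a short arc of a unit circle and rounding the tips. After rescaling, their profile tends to the parabola $q(s)=1-s^2$. A function of the axial variable with derivative $q$ can be corrected to satisfy the Neumann condition, and its Hessian is then almost a multiple of the metric. Its gradient points along the meridians, where the curvature equals $1$. The remaining loss in Theorem \ref{thm:WX} comes from the Poincar\'e inequality on $\Sigma$. We show that this loss is small by constructing a polynomial supersolution of the limiting Sturm--Liouville operator.

For Theorem \ref{thm:sharp}, we transplant the function $(1-|x|^2)/2$ from the ball to $M$ by setting $V=d-d^2/2$, where $d$ is the distance to $\Sigma$. If $V$ were smooth, every harmonic function $v$ would satisfy
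\[
 \int_\Sigma v^2-n\int_Mv^2=\int_Mw\,v^2+2\int_MV|\nabla v|^2,
 \qquad w=-(\Delta V+n)\ge0 .
\]
The nonnegativity of the left side is the known sharp bound for the first Dirichlet biharmonic Steklov eigenvalue \cite{WangXia09,RaulotSavo}. We keep the gradient term and estimate it by a weighted Poincar\'e inequality, which raises the constant from $n$ to $n+2$ for functions of mean zero. The term containing $w$ gives the rigidity. The weight $V$ and its smoothing are taken from Xia and Xiong \cite{XiaXiong}.

Section \ref{sec:prelim} collects the facts we need about eigenfunctions and about $V$. The inequality for harmonic functions is proved in Section \ref{sec:defect}. The spindles are studied in Section \ref{sec:spindle}, which is independent of the two preceding sections. Section \ref{sec:proof} completes both proofs.

\section{Eigenfunctions and the distance to the boundary}\label{sec:prelim}

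Throughout, $m=n-1$. Integrals are taken with respect to the Riemannian measures, and $v_M$ and $v_\Sigma$ denote the averages of $v$ over $M$ and $\Sigma$. The quantities $c$, $\sigma_1$, $\lambda_1$, $\xi_1$ scale like length to the powers $-1,-1,-2,-3$, so we may take $c=1$.

\begin{lemma}\label{lem:dual}
There is a nonconstant harmonic function $v\in C^\infty(M)$ with $v_M=0$ and
\begin{equation}\label{eq:dual}
 \xi_1\int_Mv^2\ge\sigma_1^2\int_\Sigma(v-v_\Sigma)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be an eigenfunction of \eqref{eq:KS} for $\xi_1$, and put $v=\Delta u$. Then $v$ is harmonic, $\int_Mv=\int_\Sigma\partial_\nu u=0$, and $\partial_\nu v=-\xi_1u\not\equiv0$. By Green's formula,
\[
 \xi_1\int_Mv^2=-\xi_1\int_\Sigma u\,\partial_\nu v=\int_\Sigma(\partial_\nu v)^2 .
\]
Expanding $v|_\Sigma$ in Steklov eigenfunctions gives \eqref{eq:dual}.
\end{proof}

Assume now that the sectional curvature is nonnegative and that $\II\ge g$. Let $\Cut$ be the cut locus of $\Sigma$, a compact subset of the interior of $M$. The function $d$ is smooth on $M\setminus\Cut$, and $d<1$ there by the Riccati comparison. On this set we put
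\begin{equation}\label{eq:Vw}
 V=d-\frac{d^2}{2},\qquad w=-(\Delta V+n)=-(1-d)\Delta d-m .
\end{equation}

We use two results of \cite{XiaXiong}. The first is proved there from the Hessian comparison for $d$ and the smoothing method of Greene and Wu \cite{GreeneWu}.

\begin{lemma}[Xia--Xiong]\label{lem:XX}
Suppose that the sectional curvature is nonnegative and $\II\ge g$.
\begin{enumerate}
\item[(i)] For every neighborhood $\mathcal U$ of $\Cut$ and every $\delta\in(0,1)$, there is a nonnegative function $V_\delta\in C^\infty(M)$ such that
\[
 V_\delta=V\quad\text{on }M\setminus\mathcal U,\qquad
 \nabla^2V_\delta\le-(1-\delta)g\quad\text{on }M .
\]
\item[(ii)] $\sigma_1\ge1$.
\end{enumerate}
\end{lemma}

We always choose $\mathcal U$ with closure disjoint from $\Sigma$. Then $V_\delta=0$ and $\partial_\nu V_\delta=-1$ on $\Sigma$. Since $\mathcal U$ and $\delta$ are arbitrary, part (i) also shows that $w\ge0$ on $M\setminus\Cut$.

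\section{A weighted Poincar\'e inequality and the mean value defect}\label{sec:defect}

The next lemma is an inequality of Brascamp--Lieb type. The proof follows the familiar $L^2$ method; see \cite{KM,Nguyen} for related inequalities.

\begin{lemma}\label{lem:Poincare}
Suppose that $\Ric\ge0$ and $\II\ge0$. Let $W\in C^\infty(M)$ be nonnegative, with $\nabla^2W\le-\kappa g$ for some $\kappa>0$. Then, for all $v\in C^\infty(M)$,
\[
 \kappa\int_M(v-v_M)^2\le\int_MW|\nabla v|^2 .
\]
\end{lemma}

\begin{proof}
Replacing $W$ by $W+\eta$ and letting $\eta\downarrow0$, we may assume $W>0$ on $M$. Let $\mu>0$ be the first nonzero eigenvalue of
\[
 \dv(W\nabla\phi)=-\mu\phi\quad\text{in }M,\qquad\partial_\nu\phi=0\quad\text{on }\Sigma,
\]
and let $\phi$ be an eigenfunction. It suffices to prove $\mu\ge\kappa$. Set
\[
 X=W\nabla\phi,\qquad D=\dv X,\qquad \zeta=\langle\nabla W,\nabla\phi\rangle,\qquad
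 B=W\,\nabla^2\phi(\nabla W,\nabla\phi).
\]
We have
\[
 \dv(\nabla_XX-DX)=\nabla_iX_j\nabla_jX_i-D^2+\Ric(X,X)
\]
and
\[
 \nabla_iX_j\nabla_jX_i=W^2|\nabla^2\phi|^2+2B+\zeta^2 .
\]
Since $X$ is tangent to $\Sigma$, the normal component of $\nabla_XX-DX$ equals $-\II(X,X)\le0$. The divergence theorem therefore gives
\begin{equation}\label{eq:B}
 2\int_MB\le\int_M(D^2-\zeta^2).
\end{equation}
On the other hand,
\[
 0=\int_M\dv(\zeta X)=\int_M\big(\zeta D+W\,\nabla^2W(\nabla\phi,\nabla\phi)+B\big).
\]
Combining this with \eqref{eq:B}, we find
\[
 \kappa\int_MW|\nabla\phi|^2\le\int_M(\zeta D+B)
 \le\int_M\Big(D^2-\frac12(D-\zeta)^2\Big)\le\int_MD^2 .
\]
The left side is $\kappa\mu\int_M\phi^2$ and the right side is $\mu^2\int_M\phi^2$. Hence $\mu\ge\kappa$.
\end{proof}

\begin{proposition}\label{prop:defect}
Suppose that the sectional curvature is nonnegative and $\II\ge g$. Every harmonic function $v\in C^\infty(M)$ satisfies
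\begin{equation}\label{eq:defect}
 \int_\Sigma v^2\ge n\int_Mv^2+2\int_M(v-v_M)^2+\int_{M\setminus\Cut}w\,v^2 .
\end{equation}
\end{proposition}

\begin{proof}
Take $V_\delta$ from Lemma \ref{lem:XX}. Green's formula for $V_\delta$ and $v^2$ reads
\[
 \int_\Sigma v^2=\int_M(-\Delta V_\delta)\,v^2+2\int_MV_\delta|\nabla v|^2 .
\]
We have $-\Delta V_\delta\ge n(1-\delta)$ on $M$, and $-\Delta V_\delta=n+w$ outside $\overline{\mathcal U}$. Lemma \ref{lem:Poincare} with $W=V_\delta$ then yields
\[
 \int_\Sigma v^2\ge(1-\delta)\left(n\int_Mv^2+2\int_M(v-v_M)^2\right)+\int_{M\setminus\overline{\mathcal U}}w\,v^2 .
\]
Let $\delta\to0$, and then let $\overline{\mathcal U}$ decrease to $\Cut$. Since $w\ge0$, monotone convergence gives \eqref{eq:defect}.
\end{proof}

\section{Thin spindles and a one-dimensional supersolution}\label{sec:spindle}

In this section $q(s)=1-s^2$, and
\[
 Lv=-q^{1-m}\big(q^{m-1}v'\big)'\qquad\text{on }(-1,1).
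\]
If $v'=qp$, then
\begin{equation}\label{eq:L}
 Lv=2ms\,p-q\,p' .
\end{equation}

\subsection{The domains}
For small $\varepsilon>0$, choose a smooth even function $\varrho:[-\frac\pi2,\frac\pi2]\to(0,1]$ such that
\[
 \varrho(\theta)=1\quad\text{for }|\theta|\le\varepsilon,\qquad
 \varrho(\theta)=\varepsilon^3\quad\text{for }|\theta|\ge\varepsilon+\varepsilon^3 .
\]
Consider the plane curve
\[
 x(\theta)=\int_0^\theta\varrho(\alpha)\cos\alpha\,d\alpha,\qquad
 r(\theta)=\int_\theta^{\pi/2}\varrho(\alpha)\sin\alpha\,d\alpha .
\]
It is the graph $r=R(x)$ of an even concave function, and near its endpoints it is a circular arc centered on the $x$-axis. Thus
\[
 \Omega_\varepsilon=\{(x,y)\in\R\times\R^m:\ |x|\le x(\pi/2),\ |y|\le R(x)\}
\]
is a smooth convex body. Denote its boundary by $\Sigma_\varepsilon$. The meridians have curvature $1/\varrho\ge1$. For $n\ge3$ the other principal curvatures equal $\cos\theta/r(\theta)$, and they are at least $1$ because $r(\theta)\le\cos\theta$. Hence $\Omega_\varepsilon$ satisfies \eqref{eq:hyp} with $c=1$.

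From now on we parametrize the meridian by arclength $t\in[-\ell,\ell]$. Then $\ell=\varepsilon+O(\varepsilon^3)$. For $|t|\le\varepsilon$,
\[
 x(t)=\sin t,\qquad r(t)=\cos t-\cos\varepsilon+r_0,
\]
where $r_0=O(\varepsilon^3)$ is a constant, while $r(t)\le r_0$ for $|t|\ge\varepsilon$. It follows that, as $\varepsilon\to0$,
\begin{equation}\label{eq:unif}
 \varepsilon^{-1}x(\ell s)\to s,\qquad
 q_\varepsilon(s):=2\varepsilon^{-2}r(\ell s)\to q(s)\qquad\text{uniformly on }[-1,1].
\end{equation}
Since $R(x)=\sqrt{1-x^2}-\cos\varepsilon+r_0$ for $|x|\le\sin\varepsilon$, we also have
\begin{equation}\label{eq:smooth}
 2\varepsilon^{-2}R(\varepsilon s)\to q(s)\qquad\text{in }C^\infty_{\mathrm{loc}}(-1,1).
\end{equation}

\subsection{An upper bound for the fourth order eigenvalue}

\begin{proposition}\label{prop:upper}
We have
\[
 \limsup_{\varepsilon\to0}\varepsilon^2\xi_1(\Omega_\varepsilon)\le\frac nm\,Q_m,
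 \qquad
 Q_m=\frac{2m(2m+2)}{2m+1+\frac{5}{3(2m+5)}} .
\]
\end{proposition}

\begin{proof}
Fix a nonzero odd function $u\in C^\infty(\R)$ whose derivative has compact support in $(-1,1)$. Put $f(x)=u(x/\varepsilon)$ and
\[
 U(x,y)=f(x)+\big(|y|^2-R(x)^2\big)\,b(x),\qquad
 b=\frac{R'f'}{2R\,(1+R'^2)} .
\]
For small $\varepsilon$, the function $b$ vanishes near the two tips, so $U$ is smooth and is constant near each tip. Elsewhere on $\Sigma_\varepsilon$, the normal is parallel to $(-R',y/|y|)$. The derivative of $U$ along this vector is
\[
 -R'(f'-2RR'b)+2Rb=0 .
\]
Moreover $U$ is odd in $x$. Therefore $U$ is admissible in \eqref{eq:Rayleigh}.

By \eqref{eq:smooth}, on the support of $f'$ the $j$-th derivatives of $b$ and of $R^2$ are $O(\varepsilon^{-2-j})$ and $O(\varepsilon^{4-j})$ respectively. Also $|y|^2=O(\varepsilon^4)$. Hence the second $x$-derivative of $(|y|^2-R^2)b$ is bounded. With $s=x/\varepsilon$ we obtain, uniformly on $\Omega_\varepsilon$,
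\[
 \Delta U=f''+2mb+O(1)=\varepsilon^{-2}\Big(u''(s)+m\frac{q'(s)}{q(s)}u'(s)+o(1)\Big).
\]
Let $\omega_m$ be the volume of the unit ball in $\R^m$. Since $U=f$ on $\Sigma_\varepsilon$, \eqref{eq:unif} and \eqref{eq:smooth} give
\begin{align*}
 \int_{\Omega_\varepsilon}(\Delta U)^2
 &=\omega_m\Big(\frac{\varepsilon^2}{2}\Big)^{m}\varepsilon^{-3}
 \left(\int_{-1}^1\Big(u''+m\frac{q'}{q}u'\Big)^2q^m\,ds+o(1)\right),\\
 \int_{\Sigma_\varepsilon}U^2
 &=m\,\omega_m\Big(\frac{\varepsilon^2}{2}\Big)^{m-1}\varepsilon
 \left(\int_{-1}^1u^2q^{m-1}\,ds+o(1)\right).
\end{align*}
Thus
\begin{equation}\label{eq:1D}
 \limsup_{\varepsilon\to0}\varepsilon^2\xi_1(\Omega_\varepsilon)\le
 \frac{\int_{-1}^1\big(u''+mq'u'/q\big)^2q^m\,ds}{2m\int_{-1}^1u^2q^{m-1}\,ds}.
\end{equation}

Now take $u'=\chi_jq$. Here $\chi_j$ is an even cutoff with values in $[0,1]$, equal to $1$ for $|s|\le1-2/j$ and to $0$ for $|s|\ge1-1/j$, and $|\chi_j'|\le2j$. Then
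\[
 u''+m\frac{q'}{q}u'=n\chi_jq'+\chi_j'q
\]
is bounded independently of $j$ and tends to $-2ns$ on $(-1,1)$. At the same time $u\to u_0:=s-s^3/3$. Integration by parts gives $\int q^{m+1}=2n\int s^2q^m$. By dominated convergence, the right side of \eqref{eq:1D} tends to
\begin{equation}\label{eq:quot}
 \frac nm\cdot\frac{\int_{-1}^1q^{m+1}\,ds}{\int_{-1}^1u_0^2\,q^{m-1}\,ds}.
\end{equation}

It remains to evaluate this quotient. The moments $I_k=\int_{-1}^1s^{2k}q^{m-1}\,ds$ satisfy $I_{k+1}=\frac{2k+1}{2m+2k+1}I_k$. Since $u_0'=q$, formula \eqref{eq:L} gives $Lu_0=2ms$. Hence
\[
 \int_{-1}^1q^{m+1}\,ds=\int_{-1}^1u_0\,(Lu_0)\,q^{m-1}\,ds
 =2m\Big(I_1-\frac{I_2}{3}\Big)=\frac{2m(2m+2)}{2m+3}\,I_1 .
\]
Similarly,
\[
 \int_{-1}^1u_0^2\,q^{m-1}\,ds=I_1-\frac23I_2+\frac19I_3
 =\frac{I_1}{2m+3}\Big(2m+1+\frac{5}{3(2m+5)}\Big).
\]
So \eqref{eq:quot} equals $\frac nmQ_m$.
\end{proof}

\subsection{A lower bound for the boundary eigenvalue}
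We use Barta's device of testing an eigenfunction against a positive supersolution.

\begin{lemma}\label{lem:super}
Let
\[
 a=\frac{2m}{4m+7},\qquad \Lambda_m=2(m+a)=\frac{2m(4m+9)}{4m+7},
\]
and
\[
 v(s)=s-\frac{1+a}{3}s^3+\frac a4s^5-\frac a{28}s^7 .
\]
Then $v>0$ and $Lv\ge\Lambda_mv$ on $(0,1)$.
\end{lemma}

\begin{proof}
We have $v'=qp$ with $p=1-as^2+\frac a4s^4$. Since $0<a<\frac12$, both $p$ and $v$ are positive on $(0,1)$. By \eqref{eq:L},
\[
 Lv=2(m+a)s-(2m+3)a\,s^3+\frac{(m+2)a}{2}s^5 .
\]
The coefficient of $s^3$ in $Lv-\Lambda_mv$ is $\frac13\big(2m-(4m+7)a+2a^2\big)=\frac23a^2$. Altogether,
\[
 Lv-\Lambda_mv=\frac{2a^2}{3}s^3+\frac{a(2-a)}{2}s^5+\frac{a(m+a)}{14}s^7\ge0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
For every $n\ge2$,
\[
 \liminf_{\varepsilon\to0}\varepsilon^2\lambda_1(\Sigma_\varepsilon)\ge\Lambda_m .
\]
If $n=2$, then $\varepsilon^2\lambda_1(\Sigma_\varepsilon)\to\pi^2/4$.
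\end{proposition}

\begin{proof}
If $n=2$, then $\Sigma_\varepsilon$ is a closed curve of length $4\ell$. Thus $\lambda_1=\pi^2/(4\ell^2)$, and $\pi^2/4>26/11=\Lambda_1$.

Let $n\ge3$. It is enough to consider a sequence $\varepsilon\to0$ along which $\varepsilon^2\lambda_1$ has a finite limit $\lambda$. The metric of $\Sigma_\varepsilon$ is $dt^2+r(t)^2g_{\mathbb S^{m-1}}$. A function with mean zero on every parallel has Rayleigh quotient at least $(m-1)/\max r^2$, which is of order $\varepsilon^{-4}$. By separation of variables, for small $\varepsilon$ all first eigenfunctions depend on $t$ alone.

By the symmetry $t\mapsto-t$, we can choose a first eigenfunction $\varphi$ that is even or odd. It has exactly two nodal domains by Courant's theorem. An even function of $t$ that changes sign has at least three. So $\varphi$ is odd, and we may assume $\varphi\ge0$ on $[0,\ell]$. Integrating the eigenvalue equation from the tip gives
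\[
 r(t)^{m-1}\varphi'(t)=\lambda_1\int_t^\ell\varphi(\tau)\,r(\tau)^{m-1}\,d\tau .
\]
In particular $\varphi$ is nondecreasing on $[0,\ell]$, and we normalize it by $\varphi(\ell)=1$. As $r$ decreases on $[0,\ell]$, the same formula shows that $0\le\varphi'\le\lambda_1\ell$ there.

The functions $\psi_\varepsilon(s)=\varphi(\ell s)$ are therefore uniformly Lipschitz on $[0,1]$. Along a subsequence they converge uniformly, and their derivatives converge weakly in $L^2$. The limit $\psi$ is Lipschitz and nonnegative, with $\psi(0)=0$ and $\psi(1)=1$.

Let $v$ be the polynomial in Lemma \ref{lem:super}. Since $v(0)=0$ and $q_\varepsilon(1)=0$, the eigenvalue equation gives
\[
 \int_0^1\psi_\varepsilon'\,v'\,q_\varepsilon^{m-1}\,ds
 =\lambda_1\ell^2\int_0^1\psi_\varepsilon\,v\,q_\varepsilon^{m-1}\,ds .
\]
We pass to the limit using \eqref{eq:unif} and integrate by parts. There are no boundary terms, because $\psi(0)=0$ and $q(1)=0$. We obtain
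\[
 \lambda\int_0^1\psi\,v\,q^{m-1}\,ds=\int_0^1\psi\,(Lv)\,q^{m-1}\,ds
 \ge\Lambda_m\int_0^1\psi\,v\,q^{m-1}\,ds .
\]
The last integral is positive, so $\lambda\ge\Lambda_m$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\subsection{The counterexamples}
Note that $Q_m<2m(2m+2)/(2m+1)$. Propositions \ref{prop:upper} and \ref{prop:lower} give
\begin{align*}
 \limsup_{\varepsilon\to0}\frac{\xi_1(\Omega_\varepsilon)}{\lambda_1(\Sigma_\varepsilon)}
 \le\frac nm\cdot\frac{Q_m}{\Lambda_m}
 &<\frac nm\cdot\frac{(2m+2)(4m+7)}{(2m+1)(4m+9)}\\
 &=\frac{n}{n-1}\left(1+\frac{5}{(2n-1)(4n+5)}\right).
\end{align*}
Since $(2n-1)(4n+5)>5n^2$, every sufficiently small $\varepsilon$ satisfies
\[
 \xi_1(\Omega_\varepsilon)<\frac{n+1/n}{n-1}\,\lambda_1(\Sigma_\varepsilon).
\]
This contradicts \eqref{eq:conj} and proves the upper bound for $C_n$. The lower bound is Theorem \ref{thm:WX}. For $n=2$ we have $Q_1=42/17$, and the second part of Proposition \ref{prop:lower} gives
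\[
 C_2\le2\cdot\frac{42}{17}\cdot\frac{4}{\pi^2}=\frac{336}{17\pi^2}<2.003 .
\]
Theorem \ref{thm:main} is proved.

\subsection{The sharp inequality}
Assume the hypotheses of Theorem \ref{thm:sharp} with $c=1$. Let $v$ be given by Lemma \ref{lem:dual}, and put $\tilde v=v-v_\Sigma$. Since $v_M=0$, we have $\tilde v-\tilde v_M=v$ and $\int_M\tilde v^2\ge\int_Mv^2$. Applying Proposition \ref{prop:defect} to $\tilde v$ and using \eqref{eq:dual}, we get
\begin{equation}\label{eq:final}
 \big(\xi_1-(n+2)\sigma_1^2\big)\int_Mv^2\ge\sigma_1^2\int_{M\setminus\Cut}w\,\tilde v^2\ge0 .
\end{equation}
This proves \eqref{eq:sharp}. Lemma \ref{lem:XX}(ii) then gives $\xi_1\ge n+2$.

\subsection{Rigidity}
On the unit ball $\sigma_1=1$, and $u=x_1(3-|x|^2)/2$ solves \eqref{eq:KS} with $\xi=n+2$. So both inequalities of Theorem \ref{thm:sharp} are equalities there.

Conversely, $\xi_1=n+2$ forces equality in \eqref{eq:sharp}, because $\sigma_1\ge1$. It therefore suffices to treat the case $\xi_1=(n+2)\sigma_1^2$. The function $\tilde v$ is harmonic and nonconstant, so its zero set has empty interior. By \eqref{eq:final}, the continuous function $w$ vanishes on $M\setminus\Cut$. In view of \eqref{eq:Vw}, this means
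\begin{equation}\label{eq:Deltad}
 \Delta d=-\frac{m}{1-d}\qquad\text{on }M\setminus\Cut .
\end{equation}
Hence the mean curvature $H=\operatorname{tr}\II$ equals $m$. Moreover, along each inward normal geodesic the Jacobian of the normal exponential map equals $(1-t)^m$, up to and including the cut point.

\begin{lemma}\label{lem:cut}
If \eqref{eq:Deltad} holds, every inward normal geodesic has cut distance $1$.
\end{lemma}

\begin{proof}
All cut distances are at most $1$. Suppose that $t_0=\min_{\Cut}d<1$, and let $z\in\Cut$ attain this minimum. By the formula for the Jacobian, $z$ is not a focal point along any minimizing normal geodesic. So there are two distinct minimizing normal geodesics ending at $z$.

Inverting the normal exponential map near each of them gives smooth functions $d_1,d_2$ near $z$ such that
\[
 |\nabla d_i|=1,\qquad d_i(z)=t_0,\qquad \Delta d_i(z)=-\frac{m}{1-t_0},\qquad
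 \nabla d_1(z)\ne\nabla d_2(z).
\]
Near $z$, the set $S=\{d_1=d_2\}$ is a smooth hypersurface with normal $\nabla d_1-\nabla d_2$. The normal exponential map is injective on $\Sigma\times[0,t_0)$, so $d_1=d_2\ge t_0$ on $S$. Thus the restriction of $F=d_1+d_2$ to $S$ has a minimum at $z$.

The vector $\nabla F(z)$ is orthogonal to $\nabla d_1(z)-\nabla d_2(z)$. It is therefore tangent to $S$, and so it vanishes. It follows that $\nabla^2F(z)\ge0$ on $T_zS$, and that the normal line of $S$ at $z$ is spanned by $\nabla d_1(z)=-\nabla d_2(z)$. In that direction both Hessians $\nabla^2d_i$ vanish, because $|\nabla d_i|=1$. Hence $\Delta F(z)\ge0$. This is impossible, since $\Delta F(z)=-2m/(1-t_0)$.
\end{proof}

By Lemma \ref{lem:cut},
\[
 \operatorname{Vol}(M)=\operatorname{Vol}(\Sigma)\int_0^1(1-t)^m\,dt
 =\frac{n-1}{n}\int_\Sigma\frac1H .
\]
Ros \cite{Ros} proved that a compact manifold with $\Ric\ge0$ and $H>0$ satisfies $\operatorname{Vol}(M)\le\frac{n-1}{n}\int_\Sigma H^{-1}$, with equality only for Euclidean balls. Thus $M$ is a Euclidean ball, and its radius is $1$ because $H=m$. Theorem \ref{thm:sharp} follows.

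\begin{thebibliography}{SWW26}

\bibitem[Esc97]{Escobar97}
J.~F. Escobar, \emph{The geometry of the first non-zero Stekloff eigenvalue}, J. Funct. Anal. \textbf{150} (1997), 544--556.

\bibitem[Esc99]{Escobar99}
J.~F. Escobar, \emph{An isoperimetric inequality and the first Steklov eigenvalue}, J. Funct. Anal. \textbf{165} (1999), 101--116.

\bibitem[GH26]{GH}
A.~Girouard and T.~H\'eli\`ere, \emph{An elementary counterexample to Escobar's Steklov conjecture on the three-ball}, preprint, arXiv:2608.25214.

\bibitem[GW79]{GreeneWu}
R.~E. Greene and H.~Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 47--84.

\bibitem[KM17]{KM}
A.~V. Kolesnikov and E.~Milman, \emph{Brascamp--Lieb-type inequalities on weighted Riemannian manifolds with boundary}, J. Geom. Anal. \textbf{27} (2017), 1680--1702.

\bibitem[KS68]{KS}
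J.~R. Kuttler and V.~G. Sigillito, \emph{Inequalities for membrane and Stekloff eigenvalues}, J. Math. Anal. Appl. \textbf{23} (1968), 148--160.

\bibitem[Ngu14]{Nguyen}
V.~H. Nguyen, \emph{Dimensional variance inequalities of Brascamp--Lieb type and a local approach to dimensional Pr\'ekopa's theorem}, J. Funct. Anal. \textbf{266} (2014), 931--955.

\bibitem[RS15]{RaulotSavo}
S.~Raulot and A.~Savo, \emph{Sharp bounds for the first eigenvalue of a fourth-order Steklov problem}, J. Geom. Anal. \textbf{25} (2015), 1602--1619.

\bibitem[Rei77]{Reilly}
R.~C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

\bibitem[Ros87]{Ros}
A.~Ros, \emph{Compact hypersurfaces with constant higher order mean curvatures}, Rev. Mat. Iberoamericana \textbf{3} (1987), 447--453.

\bibitem[SWW26]{SWW}
J.~Sun, L.~Wang, and T.~Wang, \emph{Counterexamples to Escobar's conjecture}, preprint, arXiv:2608.23063.

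\bibitem[WX09]{WangXia09}
Q.~Wang and C.~Xia, \emph{Sharp bounds for the first non-zero Stekloff eigenvalues}, J. Funct. Anal. \textbf{257} (2009), 2635--2644.

\bibitem[Xia97]{Xia}
Changyu Xia, \emph{Rigidity of compact manifolds with boundary and nonnegative Ricci curvature}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1801--1806.

\bibitem[XW18]{XiaWang}
Changyu Xia and Q.~Wang, \emph{Eigenvalues of the Wentzell--Laplace operator and of the fourth order Steklov problems}, J. Differential Equations \textbf{264} (2018), 6486--6506.

\bibitem[XX24]{XiaXiong}
Chao Xia and C.~Xiong, \emph{Escobar's conjecture on a sharp lower bound for the first nonzero Steklov eigenvalue}, Peking Math. J. \textbf{7} (2024), 759--778.

\bibitem[Xio22]{Xiong}
C.~Xiong, \emph{On the spectra of three Steklov eigenvalue problems on warped product manifolds}, J. Geom. Anal. \textbf{32} (2022), Paper No.~153.

\end{thebibliography}

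\end{document}
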